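\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\KL}{\underline{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\DL}{D_{\mathcal{L}}}
\newcommand{\DR}{D_{\mathcal{R}}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}

\title[Translated simple modules via descent sets]
{Indecomposability of translated simple modules\\ via descent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coulembier, Mazorchuk and Zhang
that, for $n\leq 6$, an indecomposable projective functor sends a simple module
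in the principal block of category $\mathcal{O}$ for $\mathfrak{sl}_n$ to an
indecomposable module or to zero. After some general reductions, the proof
is a comparison of descent sets. It needs neither tables of
Kazhdan-Lusztig polynomials nor a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $n\geq 2$ and let $\mathcal{O}_0$ be the principal block of the BGG category
$\mathcal{O}$ for $\mathfrak{sl}_n(\mathbb{C})$, see \cite{Hu}. To each element $w$ of
the Weyl group $W=S_n$ one attaches a simple module $L(w)\in\mathcal{O}_0$ and an
indecomposable projective endofunctor $\theta_w$ of $\mathcal{O}_0$, see \cite{BG}.
Kildetoft and Mazorchuk proposed the following in \cite[Conjecture~2]{KiM}.

\begin{conjecture}\label{conj}
Every non-zero module of the form $\theta_xL(y)$, where $x,y\in W$, is indecomposable.
\end{conjecture}

Coulembier, Mazorchuk and Zhang proved this for $n\leq 6$ in \cite{CMZ}.
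The aim of this note is a simpler proof of their result. We obtain it in the
following form, which refers to the Koszul grading on $\mathcal{O}_0$.

\begin{theorem}\label{main}
Let $n\leq 6$ and $x,y\in W$. Then the algebra $\End(\theta_xL(y))$ is non-negatively
graded and its degree zero component has dimension at most one. Consequently,
Conjecture~\ref{conj} holds for $n\leq 6$.
\end{theorem}

The proof in \cite{CMZ} first constructs equivalences between Serre subquotients of
$\mathcal{O}_0$ and blocks for Levi subalgebras, in order to discard all $x$ without full
support. For $n=6$, it then goes through a list of thirteen pairs $(x,y)$, using
factorizations of Kazhdan-Lusztig basis elements and tables of Kazhdan-Lusztig
polynomials. Creedon and Mazorchuk settled the case $n=7$ in \cite{CM}. Their
argument takes the case $n\leq 6$ as input and relies on computer calculations.
We do not treat $n=7$ here.

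Our proof uses none of these equivalences, factorizations or tables. It rests on two
observations. Firstly, if the support of $x$ consists of right descents of $y$, then one
glance at a Verma flag proves the claim (Lemma~\ref{lemflag}). Secondly, a
suitable missing descent of $y$ allows us to shorten $x$ without changing the module
(Lemma~\ref{lemstar}). Together with duality, this leaves two cases, both of
which follow from one criterion (Lemma~\ref{lemtop}).

Several ingredients are due to others. As in \cite{CMZ}, we use the Koszul-Ringel duality
of \cite{Ma}. The idea to work with endomorphisms of degree zero, along with
Proposition~\ref{propzero}\eqref{z1}--\eqref{z3}, is due to Ko, Mazorchuk and
Mr{\dj}en, see \cite[Theorem~2.2 and Section~5]{KMM}. We include short proofs.
A comparison of $\theta_xL(y)$ with a translated Verma module appears already in
\cite[Subsection~4.1]{CMZ}, there under a vanishing assumption on extensions.
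Lemma~\ref{lemstar} extends \cite[Proposition~46(b)]{CMZ}, and its mechanism
is that of Vogan's generalized $\tau$-invariant \cite{Vo} and of the star operations
in \cite{KL}. That the modules in our last two cases have simple top was found in
\cite{CMZ}, by explicit computation. No result of \cite{CMZ}, \cite{KMM} or
\cite{CM} is assumed below.

Section~\ref{s2} recalls the standard facts that we need. Section~\ref{s3} contains
the general reductions, which are valid for all $n$. Theorem~\ref{main} is proved in
Section~\ref{s4}.

\section{Cells and category $\mathcal{O}$}\label{s2}

\subsection{Kazhdan-Lusztig combinatorics}\label{s2.1}

Let $S=\{s_1,\dots,s_{n-1}\}$ be the set of simple reflections and $w_0$ the longest
element of $W$. In subsets of $S$, we often write $i$ for $s_i$. For $w\in W$, let
$\DL(w)$ and $\DR(w)$ be the left and right descent sets, and let $\supp(w)$ be the set
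of simple reflections in a reduced expression of $w$. The Bruhat order is denoted by $\preceq$.

The Hecke algebra has the standard basis $\{H_w\}$ over $\mathbb{Z}[v,v^{-1}]$, with
$H_s^2=1+(v^{-1}-v)H_s$, and the bar-invariant Kazhdan-Lusztig basis
\begin{displaymath}
\KL_w=H_w+\sum_{z\prec w}p_{z,w}H_z,\qquad p_{z,w}\in v\mathbb{Z}[v].
\end{displaymath}
For $z\prec w$, let $\mu(z,w)=\mu(w,z)$ be the coefficient of $v$ in $p_{z,w}$. For all
other pairs, $\mu$ is zero. By \cite[Section~2]{KL}, for $s\in S$, we have
\begin{equation}\label{eqmult}
\KL_s\KL_w=
\begin{cases}
(v+v^{-1})\KL_w,& s\in\DL(w);\\
\sum_{z:\,s\in\DL(z)}\mu(z,w)\KL_z,& s\notin\DL(w),
\end{cases}
\end{equation}
and similarly on the right. We use the Kazhdan-Lusztig preorders for which $e$ is
minimal. Thus $w\leq_{\mathcal{L}}z$ implies $\DR(w)\subset\DR(z)$.

The Robinson-Schensted correspondence attaches to $w$ two standard tableaux of a common
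shape $\sh(w)$, where $\sh(e)=(n)$. The first one determines the right cell of $w$ and has
descent set $\DL(w)$. The second one determines the left cell and has descent set
$\DR(w)$. Here $i$ is a descent of a tableau if $i+1$ lies in a lower row than $i$.
Each left or right cell contains exactly one involution. Inversion preserves the shape and
multiplication by $w_0$ transposes it. If $\sh(w)=\lambda$, then Lusztig's
$\mathbf{a}$-function is given by $\ba(w)=\sum_i(i-1)\lambda_i$. See \cite{BB,Ge}
for these facts.

Write $\KL_x\KL_y=\sum_z h_{x,y,z}\KL_z$. The Laurent polynomial $h_{x,y,z}$ is
bar-invariant, has non-negative coefficients and has degree at most $\ba(z)$. Let
$\gamma_{x,y}^z$ be its coefficient at $v^{\ba(z)}$. These are the structure constants of
Lusztig's asymptotic ring, see \cite[Chapters~13--15 and 18]{Lu}, whose basis, in type $A$,
consists of matrix units:
\begin{equation}\label{eqgamma}
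\gamma_{x,y}^z=
\begin{cases}
1,& x\sim_{\mathcal{L}}y^{-1},\ z\sim_{\mathcal{R}}x\text{ and }z\sim_{\mathcal{L}}y;\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Star operations}\label{s2.2}

Let $s,t\in S$ be non-commuting and $\DR(w)\cap\{s,t\}=\{s\}$. Exactly one element
$w^*\in\{ws,wt\}$ satisfies $\DR(w^*)\cap\{s,t\}=\{t\}$. Using left descents and left
multiplication, one defines ${}^*w$ in the same way. These are the {\em star operations for
$(s,t)$}. They preserve the shape, and $\mu(w,w^*)=\mu(w,{}^*w)=1$. The next lemma, and
its left-handed version, go back to \cite{KL}.

\begin{lemma}\label{lemmu}
Let $s,t\in S$ be distinct. Assume that $\DR(w)\cap\{s,t\}=\{s\}$,
$\DR(z)\cap\{s,t\}=\{t\}$ and $\mu(w,z)\neq 0$. Then $s$ and $t$ do not commute and $z=w^*$.
\end{lemma}

\begin{proof}
By \cite[(2.3.e), (2.3.f)]{KL}, if $\mu(w,z)\neq0$ and the larger of the two elements has a right
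descent which the smaller one lacks, then they differ by this reflection on the right.
Hence $z\in\{ws,wt\}$. If $s$ and $t$ commute, then $t\notin\DR(ws)$ and $s\in\DR(wt)$,
which rules out both options.
\end{proof}

\subsection{Graded category $\mathcal{O}$}\label{s2.3}

We refer to \cite{BGS,St} and \cite[Section~2]{Ma} for this subsection. The category
$\mathcal{O}_0$ is the module category of a finite dimensional Koszul algebra. Let
$\mathcal{O}_0^{\mathbb{Z}}$ be the category of graded modules and $\langle 1\rangle$ the
shift which lowers degrees by one. We write $\Hom(M,N)_k$ for the space of homomorphisms which
raise degrees by $k$, so that
\begin{displaymath}
\Hom(M\langle -j\rangle,N)_k=\Hom(M,N)_{k+j}.
\end{displaymath}
The simple module $L(w)$ lives in degree zero. So do the tops of the Verma module
$\Delta(w)$ and the projective cover $P(w)$, and the socle of the dual Verma module
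$\nabla(w)$. The space $\Hom(\Delta(w),\nabla(z))_k$ is one-dimensional if $w=z$ and $k=0$,
and is zero otherwise.

The functor $\theta_x$ is graded so that $\theta_xP(e)\cong P(x)$. It is exact, is biadjoint
to $\theta_{x^{-1}}$, preserves modules with a graded Verma flag and commutes with the simple
preserving duality. The Grothendieck group of $\mathcal{O}_0^{\mathbb{Z}}$ is identified with
the Hecke algebra, where
\begin{displaymath}
[M\langle-1\rangle]=v[M],\quad [\Delta(w)]=H_w,\quad [P(w)]=\KL_w,\quad
[\theta_xM]=[M]\KL_x.
\end{displaymath}
The functor $\theta_x\theta_y$ decomposes in the same way as $\KL_y\KL_x$.
By adjunction, we get the graded multiplicities
\begin{equation}\label{eqh}
[\theta_xL(y):L(z)]=h_{z,x^{-1},y}.
\end{equation}
If this is non-zero, then $x^{-1}\leq_{\mathcal{L}}y$ and $z\leq_{\mathcal{R}}y$. Hence
\begin{align}
\theta_xL(y)\neq0\quad&\Rightarrow\quad \DL(x)\subset\DR(y),\label{eqdesc}\\
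\Hom(\theta_xL(y),L(z))\neq0\quad&\Rightarrow\quad z\sim_{\mathcal{R}}y,\label{eqtop}
\end{align}
where the inequality $y\leq_{\mathcal{R}}z$ in \eqref{eqtop} comes from
$\Hom(L(y),\theta_{x^{-1}}L(z))\neq0$. For $s\in\DR(y)$, equations \eqref{eqmult} and
\eqref{eqh} give
\begin{equation}\label{eqwall}
[\theta_sL(y)]=(v+v^{-1})[L(y)]+\sum_{z:\,s\notin\DR(z)}\mu(y,z)[L(z)].
\end{equation}

\subsection{Koszul-Ringel duality}\label{s2.4}

Let $T(w)$ be the self-dual graded indecomposable tilting module indexed by $w$.
There are no non-zero homomorphisms of negative degree between these modules, see
\cite[Section~7]{MO}. Let $\mathfrak{LT}$ be the full subcategory of
$\mathcal{D}^b(\mathcal{O}_0^{\mathbb{Z}})$ formed by the complexes whose $i$-th term is,
for each $i$, a direct sum of modules $T(w)\langle i\rangle$. The following result
holds in all types.

\begin{theorem}[{\cite[Theorem~16]{Ma}}]\label{thmdual}
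There is an equivalence $\Phi:\mathfrak{LT}\to\mathcal{O}_0^{\mathbb{Z}}$ such that each
$\theta_xL(y)$ is isomorphic to an object of $\mathfrak{LT}$ which $\Phi$ sends to
$\theta_{y^{-1}w_0}L(w_0x^{-1})$.
\end{theorem}

\section{General reductions}\label{s3}

\subsection{Endomorphisms of degree zero}\label{s3.1}

For $x,y\in W$, set
\begin{displaymath}
\varepsilon(x,y):=\dim\End(\theta_xL(y))_0.
\end{displaymath}

\begin{proposition}\label{propzero}
Let $x,x',y,z\in W$.
\begin{enumerate}[$($a$)$]
\item\label{z1} We have $\Hom(\theta_xL(y),\theta_{x'}L(z))_k=0$, for $k<0$.
\item\label{z2} The top of $\theta_xL(y)$ lives in degrees at most $-\ba(x)$.
\item\label{z3} If $d$ is the involution in the right cell of $x$, then
\begin{displaymath}
\varepsilon(x,y)=\dim\Hom(\theta_dL(y),L(y))_{\ba(d)}.
\end{displaymath}
In particular, $\varepsilon(x,y)$ depends on $x$ only through its right cell.
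\item\label{z4} We have $\varepsilon(x,y)=\varepsilon(y^{-1}w_0,w_0x^{-1})$.
\item\label{z5} If $\ba(x)\geq\ba(y)$, then $\varepsilon(x,y)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Morphisms between bounded complexes of tilting modules are computed in the homotopy
category, and there are no non-zero chain maps of negative degree between objects of
$\mathfrak{LT}$. So Theorem~\ref{thmdual} gives claim~\eqref{z1}. It also gives
claim~\eqref{z4}, as $\Phi$ is full and faithful.

Let $c$ be the involution in the left cell of $x$. By \eqref{eqgamma}, the functor
$\theta_x\langle-\ba(x)\rangle$ is a summand of $\theta_c\theta_x$. Therefore
$\Hom(\theta_xL(y),L(z))_{k+\ba(x)}$ is a summand of
\begin{displaymath}
\Hom(\theta_c\theta_xL(y),L(z))_k\cong\Hom(\theta_xL(y),\theta_cL(z))_k,
\end{displaymath}
which is zero for $k<0$. This proves claim~\eqref{z2}.

We have $\End(\theta_xL(y))_0\cong\Hom(\theta_{x^{-1}}\theta_xL(y),L(y))_0$. A summand
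$\theta_w\langle-j\rangle$ of $\theta_{x^{-1}}\theta_x$ has $j\leq\ba(w)$ and contributes
$\Hom(\theta_wL(y),L(y))_j$. By claim~\eqref{z2}, this vanishes unless $j=\ba(w)$.
By \eqref{eqgamma}, there is exactly one summand with $j=\ba(w)$, and it has $w=d$.
This proves claim~\eqref{z3}.

By claim~\eqref{z3} and \eqref{eqh}, the number $\varepsilon(x,y)$ is bounded by the
coefficient of $v^{\ba(d)}$ in $h_{y,d,y}$. This coefficient is zero if $\ba(d)>\ba(y)$ and
equals $\gamma_{y,d}^y\leq1$ if $\ba(d)=\ba(y)$. Claim~\eqref{z5} follows.
\end{proof}

By Proposition~\ref{propzero}\eqref{z1}, the inequality $\varepsilon(x,y)\leq1$ implies
that the finite dimensional algebra $\End(\theta_xL(y))$ is local or zero. Theorem~\ref{main}
thus amounts to this inequality.

\subsection{Via Verma flags}\label{s3.2}

\begin{lemma}\label{lemflag}
If $\supp(x)\subset\DR(y)$, then $\varepsilon(x,y)\leq1$.
\end{lemma}

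\begin{proof}
Composition with $\theta_x\Delta(y)\tto\theta_xL(y)$ and
$\theta_xL(y)\hookrightarrow\theta_x\nabla(y)$ embeds $\End(\theta_xL(y))_0$ into
$\Hom(\theta_x\Delta(y),\theta_x\nabla(y))_0$.

The element $y$ is the longest one in its coset for the subgroup generated by $\supp(x)$.
For $w$ in this subgroup, we thus have $H_y=H_{yw}H_{w^{-1}}$, that is,
$H_y\overline{H_w}=H_{yw}$. Since $\KL_x$ is bar-invariant,
\begin{displaymath}
[\theta_x\Delta(y)]=H_y\KL_x=H_{yx}+\sum_{w\prec x}p_{w,x}(v^{-1})H_{yw}.
\end{displaymath}
So a graded Verma flag of $\theta_x\Delta(y)$ contains $\Delta(yx)$ once, and all its other
subquotients have their tops in negative degrees. Dually, $\theta_x\nabla(y)$ has a dual Verma
flag which contains $\nabla(yx)$ once, and all its other subquotients have their socles
in positive degrees. Only the pair $(\Delta(yx),\nabla(yx))$ admits a non-zero
homomorphism of degree zero. Hence
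$\dim\Hom(\theta_x\Delta(y),\theta_x\nabla(y))_0\leq1$.
\end{proof}

\subsection{Via star operations}\label{s3.3}

\begin{lemma}\label{lemstar}
Let $s,t\in S$ be non-commuting and $\DL(x)\cap\{s,t\}=\DR(y)\cap\{s,t\}=\{s\}$. Then
$\theta_xL(y)\cong\theta_{{}^*x}L(y^*)$ as graded modules.
\end{lemma}

\begin{proof}
We compute $\theta_x\theta_tL(y^*)$ in two ways. By \eqref{eqdesc}, the functor $\theta_x$
kills $L(z)$ unless $s\in\DR(z)$. By \eqref{eqwall} and Lemma~\ref{lemmu}, the only
composition factor of $\theta_tL(y^*)$ with this property is $L(y)$, which occurs once, in
degree zero. Hence $\theta_x\theta_tL(y^*)\cong\theta_xL(y)$.

On the other hand, by \eqref{eqmult} and Lemma~\ref{lemmu}, the functor
$\theta_x\theta_t$ is the direct sum of $\theta_{{}^*x}$ and of functors $\theta_z$ with
$s\in\DL(z)$. The latter kill $L(y^*)$, since $s\notin\DR(y^*)$.
Hence $\theta_x\theta_tL(y^*)\cong\theta_{{}^*x}L(y^*)$.
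\end{proof}

\subsection{Via simple tops}\label{s3.4}

\begin{lemma}\label{lemtop}
Let $x=sx'\succ x'$, where $s\in\DR(y)$. Assume the following.
\begin{enumerate}[$($i$)$]
\item\label{t1} The module $\theta_{x'}L(y)$ is zero or has simple top in degree $-\ba(x)$.
\item\label{t2} If $z\sim_{\mathcal{R}}y$, $\DL(x')\subset\DR(z)$ and $s\notin\DR(z)$,
then $\mu(y,z)=0$.
\end{enumerate}
Then $\theta_xL(y)$ is zero or has simple top. In particular, $\varepsilon(x,y)\leq1$.
\end{lemma}

\begin{proof}
By \eqref{eqmult}, the module $\theta_xL(y)$ is a summand of $\theta_{x'}\theta_sL(y)$.
By \eqref{eqwall}, the latter is filtered by $\theta_{x'}L(y)\langle1\rangle$,
$\theta_{x'}L(y)\langle-1\rangle$ and modules $\theta_{x'}L(z)$, where $s\notin\DR(z)$ and
$\mu(y,z)\neq0$.

Let $L(w)$ occur in the top of $\theta_xL(y)$. Then $w\sim_{\mathcal{R}}y$, by \eqref{eqtop}.
For $z$ as above, a non-zero map $\theta_{x'}L(z)\to L(w)$ would give
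$\DL(x')\subset\DR(z)$ and $z\sim_{\mathcal{R}}w\sim_{\mathcal{R}}y$, contradicting
\eqref{t2}. By left exactness of $\Hom({}_-,L(w))$, the top of $\theta_xL(y)$ is therefore
isomorphic to a summand of the top of
$\theta_{x'}L(y)\langle1\rangle\oplus\theta_{x'}L(y)\langle-1\rangle$. By \eqref{t1}, this leaves at most
one simple constituent in degree $-\ba(x)-1$ and at most one in degree $-\ba(x)+1$.
The second is excluded by Proposition~\ref{propzero}\eqref{z2}.

Finally, a graded module with simple top is generated by its component of lowest degree,
and this component is simple. So its endomorphisms of degree zero are scalars.
\end{proof}

\section{Conjecture~\ref{conj} for $n\leq6$}\label{s4}

From now on, $n\leq6$. We call $x\in W$ {\em good} if $\varepsilon(x,y)\leq1$, for all
$y\in W$. By Proposition~\ref{propzero}\eqref{z3}, this is a property of the right cell of $x$.

\subsection{Reduction to small values of $\mathbf{a}$}\label{s4.1}

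We will show the following.

\begin{proposition}\label{propgood}
Every $x\in W$ with $\ba(x)\leq3$ is good.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The only partition of $n\leq6$ such that both it and its transpose have
$\mathbf{a}$-value at least $4$ is $(3,2,1)$. Thus $\ba(x)\leq3$, or $\ba(y^{-1}w_0)\leq3$,
or $\ba(y)\leq4\leq\ba(x)$. In the first two cases, $\varepsilon(x,y)\leq1$ by
Proposition~\ref{propgood} and Proposition~\ref{propzero}\eqref{z4}. In the third case,
Proposition~\ref{propzero}\eqref{z5} applies.
\end{proof}

It remains to prove Proposition~\ref{propgood}. We abbreviate $s_2s_1s_3s_5$ to
$\mathtt{2135}$, and so on. The right cells with $\ba\leq3$ have the following representatives:
\begin{displaymath}
\begin{array}{c|l|l}
\text{shape}&\text{representatives}&\text{left descent sets}\\
\hline
(n)& e&\varnothing\\
(n-1,1)& s_i&\{i\}\\
(n-2,2)& s_is_j\ \ (j\geq i+2),\quad s_ks_{k-1}s_{k+1}&\{i,j\},\ \{k\}\\
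(n-2,1,1)& x_{ij}:=s_is_{i+1}\cdots s_js_{j-1}\ \ (i<j)&\{i,j\}\\
(3,3)&\mathtt{135},\ \mathtt{2135},\ \mathtt{4135},&\{1,3,5\},\ \{2,5\},\ \{1,4\},\\
&\mathtt{24135},\ \mathtt{324135}&\{2,4\},\ \{3\}
\end{array}
\end{displaymath}
Indeed, each of these elements arises from the longest element of a parabolic subgroup by
left star operations, which gives its shape. For a fixed shape, the listed descent
sets are distinct, and there are as many of them as standard tableaux, namely $1$, $n-1$,
$\frac{n(n-3)}{2}$, $\binom{n-1}{2}$ and $5$, respectively.

Let $x$ be one of these elements and suppose that $\varepsilon(x,y)>1$, for some $y$. From
\eqref{eqdesc}, Lemma~\ref{lemstar} and Lemma~\ref{lemflag}, respectively, we obtain
three rules.
\begin{enumerate}[$($A$)$]
\item\label{rA} We have $\DL(x)\subset\DR(y)$.
\item\label{rB} If the star operation for $(s,t)$ is defined on $x$ and ${}^*x$ is good,
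then $t\in\DR(y)$.
\item\label{rC} We have $\supp(x)\not\subset\DR(y)$.
\end{enumerate}
We derive a contradiction for each $x$ in turn.

\subsection{The cases decided by the three rules}\label{s4.2}

The elements $e$, $s_i$, $s_is_j$, $x_{i,i+1}$ and $\mathtt{135}$ satisfy $\DL(x)=\supp(x)$.
They are good by \eqref{rA} and \eqref{rC}.

For $x=s_ks_{k-1}s_{k+1}$, the star operations for $(s_k,s_{k\pm1})$ both give
$s_{k-1}s_{k+1}$. By \eqref{rA} and \eqref{rB}, we get $\{k-1,k,k+1\}\subset\DR(y)$,
contradicting \eqref{rC}. Likewise, for $x=\mathtt{2135}$, the star operations for
$(s_2,s_1)$ and $(s_2,s_3)$ both give $\mathtt{135}$. Thus $\{1,2,3,5\}\subset\DR(y)$,
contradicting \eqref{rC}. The element $\mathtt{4135}$ is treated symmetrically.

For $x=x_{ij}$, where $j\geq i+2$, the star operation for $(s_i,s_{i+1})$ gives $x_{i+1,j}$.
The element $x'_{ij}:=s_js_{j-1}\cdots s_is_{i+1}$ has the same shape and left descent set
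as $x_{ij}$, so it lies in the same right cell. On $x'_{ij}$, the star operation for
$(s_j,s_{j-1})$ gives $x'_{i,j-1}$. Hence, if $x_{i+1,j}$ and $x_{i,j-1}$ are good, then
\begin{equation}\label{eqhook}
\{i,i+1,j-1,j\}\subset\DR(y).
\end{equation}
For $j-i\leq3$, this contradicts \eqref{rC}. By induction on $j-i$, all such $x_{ij}$ are good.

This proves Proposition~\ref{propgood} for $n\leq5$. For $n=6$, only $\mathtt{24135}$,
$\mathtt{324135}$ and $x_{15}$ are left.

\subsection{The remaining cases for $n=6$}\label{s4.3}

Set $u:=y^{-1}w_0$. Then $\DL(u)=S\setminus\DR(y)$ and $\sh(u)$ is the transpose of
$\sh(y)$. By Proposition~\ref{propzero}\eqref{z4}, the element $u$ is not good. By
Subsection~\ref{s4.2}, its shape is therefore none of $(6)$, $(5,1)$ and $(4,2)$.

We also note that, for any $w\in W$,
\begin{equation}\label{eq135}
\theta_{\mathtt{135}}L(w)\text{ is zero or has simple top in degree }-3.
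\end{equation}
Indeed, $\theta_{\mathtt{135}}=\theta_{\mathtt{1}}\theta_{\mathtt{3}}\theta_{\mathtt{5}}$.
By \eqref{eqwall}, this module has at most one composition factor in degrees
$\leq-3$, and such a factor lies in degree $-3$. Now apply
Proposition~\ref{propzero}\eqref{z2}.

{\bf The case $x=\mathtt{24135}$.}
The star operations for $(s_2,s_1)$ and $(s_4,s_5)$ give the good elements $\mathtt{4135}$
and $\mathtt{2135}$. The three rules thus force $\DR(y)=\{1,2,4,5\}$, so $\DL(u)=\{3\}$.
A tableau with one descent has at most two rows. Hence $\sh(u)=(3,3)$ and $\sh(y)=(2,2,2)$.

We apply Lemma~\ref{lemtop} with $s=s_2$ and $x'=\mathtt{4135}$. Lemma~\ref{lemstar}, for
$(s_4,s_3)$, gives $\theta_{x'}L(y)\cong\theta_{\mathtt{135}}L(y^*)$, so \eqref{t1} follows from
\eqref{eq135}. The descent sets of tableaux of shape $(2,2,2)$ are the complements of those
listed for $(3,3)$. The only one which contains $1$ and $4$ but not $2$ is $\{1,3,4\}$.
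If $\DR(z)=\{1,3,4\}$, then Lemma~\ref{lemmu}, for the commuting reflections $s_5$ and
$s_3$, gives $\mu(y,z)=0$. So \eqref{t2} holds and $\varepsilon(x,y)\leq1$, a contradiction.

{\bf The case $x=\mathtt{324135}$.}
The star operations for $(s_3,s_2)$ and $(s_3,s_4)$ both give $\mathtt{24135}$, which is now
known to be good. Thus $\{2,3,4\}\subset\DR(y)$, so $\DL(u)\subset\{1,5\}$. A tableau with no
descents outside $\{1,5\}$ has $1,3,4,5$ in its first row. Hence $\sh(u)=(4,1,1)$ and
$\DL(u)=\{1,5\}$, that is, $\sh(y)=(3,1,1,1)$ and $\DR(y)=\{2,3,4\}$.

We apply Lemma~\ref{lemtop} with $s=s_3$ and $x'=\mathtt{24135}$. Lemma~\ref{lemstar}, first
for $(s_2,s_1)$ and then for $(s_4,s_5)$, gives
\begin{displaymath}
\theta_{x'}L(y)\cong\theta_{\mathtt{4135}}L(y')\cong\theta_{\mathtt{135}}L(y''),
\end{displaymath}
for some $y',y''\in W$. The second step is allowed because $y'\in\{ys_1,ys_2\}$, and hence
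$\DR(y')\cap\{4,5\}=\{4\}$. So \eqref{t1} follows from \eqref{eq135}. Every $z$ of shape
$(3,1,1,1)$ has exactly three right descents. If $3\notin\DR(z)$, then one of them is $1$ or
$5$. Both $s_1$ and $s_5$ commute with $s_3$, so $\mu(y,z)=0$ by Lemma~\ref{lemmu}.
So \eqref{t2} holds and $\varepsilon(x,y)\leq1$, a contradiction.

{\bf The case $x=x_{15}$.}
By \eqref{eqhook} and \eqref{rC}, we have $\DR(y)=\{1,2,4,5\}$. As in the first case,
$\sh(u)=(3,3)$. But all elements of this shape have now been shown to be good, a contradiction.

This completes the proof of Proposition~\ref{propgood}, and hence of Theorem~\ref{main}.

\end{document}
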